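\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\diam}{\operatorname{diam}}

\title{Cobham's theorem for arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

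\begin{document}

\begin{abstract}
Let $k,\ell\geq 2$ be multiplicatively independent. By the Cobham--Sem\"enov theorem, a subset of $\N^d$ definable in both B\"uchi arithmetics $(\N,+,V_k)$ and $(\N,+,V_\ell)$ is semilinear. We show that decidability alone forces almost the same conclusion. Let $X\subseteq\N^d$ be any set such that $(\N,+,V_k,X)$ and $(\N,+,V_\ell,X)$ both have decidable theories. Then in every cube of side $N^2$ the set $X$ is periodic, with a fixed period, outside a bounded number of slabs of width $N$. For $d=1$ the periodicity fails at only $(\log N)^{O(1)}$ points below $N$, and this bound is optimal. The theorem extends to Pisot numeration systems.
\end{abstract}

\maketitle

\section{Introduction}

Let $k,\ell\in\N_{\geq2}$ be \textbf{multiplicatively independent}, meaning that $\log k/\log\ell$ is irrational. Let $V_k(x)$ be the largest power of $k$ dividing $x$, with $V_k(0)=1$. The structure $(\N,+,V_k)$ is \textbf{B\"uchi arithmetic of base $k$}. Its theory is decidable, and it defines exactly the \textbf{$k$-recognizable} sets, those whose $k$-ary representations are accepted by a finite automaton \cite{Buechi,BHMV}. \textbf{Cobham's theorem} \cite{Cobham}, extended to $\N^d$ by Sem\"enov \cite{Semenov}, says that a set definable in both $(\N,+,V_k)$ and $(\N,+,V_\ell)$ is semilinear, that is, definable in $(\N,+)$.

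Villemaire \cite{Villemaire}, B\`es \cite{Bes97}, and Hieronymi and Schulz \cite{HS} strengthened this by showing that sets from the two bases cannot be combined without losing decidability. All three results concern recognizable sets. But B\"uchi arithmetic has many decidable expansions by sets that no automaton recognizes, for instance $\{k^{n^2}:n\in\N\}$ and $\{k^{n!}:n\in\N\}$ \cite{ER}. It is therefore natural to ask whether the dependence on the base is a fact about finite automata or about decidability. We show that it is a fact about decidability.

Let $\be_1,\dots,\be_d$ be the standard basis of $\Z^d$. For $X\subseteq\N^d$ and $p\geq 1$, the set of \textbf{$p$-breakpoints} of $X$ is
\[
B_p(X):=\{x\in\N^d \ : \ \text{for some $i$, exactly one of $x$ and $x+p\be_i$ is in $X$}\}.
\]
Call $B\subseteq\N^d$ \textbf{thin} if there are $C\in\N$ and a finite set $\Lambda$ of non-zero integer linear forms with the following property. For every $N\geq1$ and every cube $Q$ of side $N^2$, the set $B\cap Q$ is covered by $C$ \textbf{slabs} $\{x: a\leq\lambda(x)\leq a+N\}$ with $\lambda\in\Lambda$ and $a\in\R$. We say that $X$ is \textbf{almost semilinear} if $B_p(X)$ is thin for some $p$.

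\begin{thmA}
Let $k,\ell\in\N_{\geq2}$ be multiplicatively independent, and let $X$ be an arbitrary subset of $\N^d$. If the first-order theories $\FO(\N,+,V_k,X)$ and $\FO(\N,+,V_\ell,X)$ are both decidable, then $X$ is almost semilinear.
\end{thmA}

\noindent Equivalently, a decidable expansion of $(\N,+,V_k)$ and a decidable expansion of $(\N,+,V_\ell)$ have only almost semilinear definable sets in common. The conclusion is very restrictive. Let $B\subseteq\N$ be thin, so that its part in any interval of length $N^2$ is covered by $C$ intervals of length $N$. Iterating this gives
\begin{equation}\label{eq:polylog}
\card(B\cap J)=O\big((\log N)^{\log_2C}\big)\quad\text{for every interval $J$ of length $N\geq 2$.}
\end{equation}
Moreover, $B$ misses one of the $2C+1$ intervals $[N^{1+i/(2C+1)},N^{1+(i+1)/(2C+1)})$, $0\leq i\leq 2C$, whenever $N$ is large. Hence there is $c>0$ with
\begin{equation}\label{eq:gaps}
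B\cap[x,x^{1+c})=\emptyset\quad\text{for arbitrarily large $x$.}
\end{equation}

The same theorem holds beyond integer bases. A \textbf{Pisot system} is a strictly increasing integer sequence $U=(U_j)_{j\in\N}$ with $U_0=1$ that satisfies the linear recurrence given by the minimal polynomial of a Pisot number $\theta$. The sequences $(k^j)_j$ and the Fibonacci numbers $1,2,3,5,\dots$ are examples. Two Pisot systems are \textbf{independent} if their Pisot numbers are multiplicatively independent. Let $V_U(x)$ be the least $U_j$ with a non-zero digit in the greedy $U$-representation of $x$, with $V_U(0)=1$.

\begin{fact}[Bruy\`ere and Hansel \cite{BH}]\label{fact:BH}
Let $U$ be a Pisot system. A subset of $\N^d$ is $U$-recognizable if and only if it is definable in $(\N,+,V_U)$, and $\FO(\N,+,V_U)$ is decidable.
\end{fact}

\noindent Theorem A is a special case of the following.

\begin{thmB}
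Let $U,U'$ be independent Pisot systems and let $X\subseteq\N^d$. If $\FO(\N,+,V_U,X)$ and $\FO(\N,+,V_{U'},X)$ are both decidable, then $X$ is almost semilinear.
\end{thmB}

\noindent Thus a set that is not almost semilinear has at most one base, up to multiplicative dependence, to whose B\"uchi arithmetic it can be added decidably. This applies to every set whose characteristic word is uniformly recurrent and not periodic, since then each $B_p(X)$ has bounded gaps. It also applies to the positions of the ones in the binary expansion of $\sqrt2$, $e$ or $\pi$. Indeed, if $X\subseteq\N$ is almost semilinear, then $\sum_{n\in X}2^{-n}$ is rational or a Liouville number by \eqref{eq:gaps}.

For recognizable sets the word ``almost'' disappears, by the following result.

\begin{fact}[Michaux and Villemaire \cite{MV}]\label{fact:MV}
If $Y\subseteq\N^d$ is not semilinear, then $(\N,+,Y)$ defines a subset of $\N$ that is not semilinear.
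\end{fact}

\begin{cor}\label{cor:bes}
Let $U,U'$ be independent Pisot systems, and let $Y\subseteq\N^d$ be $U'$-recognizable and not semilinear. Then $\FO(\N,+,V_U,Y)$ is undecidable. In particular, $Y$ is not $U$-recognizable.
\end{cor}
\begin{proof}
Take $Z\subseteq\N$ as in Fact \ref{fact:MV}. For every $p$, the set $B_p(Z)$ is infinite and $U'$-recognizable. By the pumping lemma there is $A$ such that it meets $[x,Ax]$ for all $x\geq1$, so it is not thin by \eqref{eq:gaps}. Now apply Theorem B to $Z$, and use Fact \ref{fact:BH}.
\end{proof}

\noindent Corollary \ref{cor:bes} contains the Cobham--Sem\"enov theorem, its extension to Pisot systems by B\`es \cite{Bes00}, and the undecidability theorems of \cite{Villemaire,Bes97}. For arbitrary sets the word ``almost'' is needed, and \eqref{eq:polylog} cannot be improved.

\begin{thmC}
Let $k,\ell\in\N_{\geq2}$ be multiplicatively independent and let $C\in\N$. There is $X\subseteq\N$ such that $\FO(\N,+,V_k,X)$ and $\FO(\N,+,V_\ell,X)$ are decidable and, for every $p\geq1$,
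\[
\card(B_p(X)\cap[0,N])\geq(\log N)^C\quad\text{for infinitely many $N$.}
\]
\end{thmC}

\noindent We now compare these results with earlier work. The extensions of Cobham's theorem known to us all assume that the set comes from automata or substitutions, exactly or up to a small error; see for example Durand \cite{Durand} and Konieczny \cite{Konieczny}. Decidable expansions of a single B\"uchi arithmetic, or of the monadic theory of $(\N,<)$, have been studied for particular kinds of predicates \cite{ER,Bes13,BKSZ,Berthe}. Recent work following \cite{HS} locates the boundary of undecidability among quantifier fragments \cite{Nieuwveld,Reid} and treats further specific sequences \cite{KNO}. Theorem B assumes nothing about how $X$ is given. It does not imply the main theorem of \cite{HS}, which needs only the sets $k^\N$ and $\ell^\N$ where we need $V_k$ and $V_\ell$.

Here is the idea of the proof. Suppose that many groups of elements of a definable set can be selected from independently, by using disjoint ranges of digits of a few parameters. Unless all finite maps can be coded, the elements of a typical group must look alike on most of their digits. If the same groups can be selected from in both systems, then two of the elements differ in only a few short blocks of digits in each system. The subspace theorem forbids this (Sections \ref{sec:subspace} and \ref{sec:coding}). The main work is to find groups that serve both systems at once. We do this in Section \ref{sec:common}, once for sets that are spread out evenly and once for sets with large gaps at many scales, and the two cases together give thinness. Theorem C is proved in Section \ref{sec:optimal}.

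\subsection*{Notation} We have $0\in\N$. A \textbf{definable family} is the collection of sets, or of partial functions, defined by a single first-order formula as its parameters vary. Formulas may use negative integers, coded in the usual way. A family of sets is thin if the same $C$ and $\Lambda$ work for all its members. A set of integers is \textbf{$r$-separated} if any two of its elements differ by at least $r$.

\section{A consequence of the subspace theorem}\label{sec:subspace}

Until the end of Section \ref{sec:common}, \emph{fix independent Pisot systems $U,U'$, with Pisot numbers $\theta,\theta'$.} There is a non-zero $\gamma\in\Q(\theta)$ such that $U_j$ is the trace of $\gamma\theta^j$ for all $j$. Define $\gamma'$ likewise. Fix a real $\alpha>1$ and an integer $D$ such that
\[
\alpha\leq U_{j+1}/U_j\leq D\quad\text{and}\quad \alpha\leq U'_{j+1}/U'_j\leq D\quad\text{for all $j$.}
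\]
All greedy digits then lie in $\{0,\dots,D-1\}$. For an interval $I\subseteq\N$, call an integer \textbf{$U$-supported on $I$} if it equals $\sum_{j\in I}c_jU_j$ for some integers $c_j$ with $|c_j|<D$. If $e<f$ and $0\leq x<U_f$, then cutting the greedy representation of $x$ at position $e$ writes $x$ as a \textbf{high part}, which is $U$-supported on $[e,f)$, plus a \textbf{low part}, which lies in $[0,U_e)$.

We use the subspace theorem in the following form. Absolute values $\|\cdot\|_v$ on a number field are normalized so that the product formula holds and $H(x_0:\dots:x_t)=\prod_v\max_i\|x_i\|_v$ is the absolute Weil height.

\begin{fact}[{Evertse \cite[Theorem 1]{Evertse}}]\label{fact:evertse}
Let $F$ be a number field, let $S$ be a finite set of places containing the archimedean ones, and let $t\geq 1$. Only finitely many points $P\in\mathbb{P}^t(F)$ have $S$-integral coordinates $x_0,\dots,x_t$ such that $x_0+\dots+x_t=0$, no proper non-empty subsum vanishes, and
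\[
\prod_{i=0}^t\prod_{v\in S}\|x_i\|_v\leq H(P)^{1/2}.
\]
\end{fact}

\noindent The next lemma is a version, for short blocks of digits, of the theorem of Senge and Straus \cite{SS} on integers with few digits in two bases. Bugeaud and Kim \cite{BK} use $S$-unit equations for a similar purpose.

\begin{lem}\label{lem:blocks}
For every $m$ there are $\delta>0$ and $N_0$ such that no integer $n$ with $|n|\geq N_0$ is both
\begin{enumerate}
\item a sum of at most $m$ integers, each $U$-supported on an interval with at most $\delta\log|n|$ elements, and
\item a sum of at most $m$ integers, each $U'$-supported on an interval with at most $\delta\log|n|$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F\subseteq\mathbb{C}$ be a number field containing all conjugates of $\theta$ and $\theta'$. Choose $S$ so that all conjugates of $\theta,\theta',\gamma,\gamma'$ are $S$-units. Implied constants depend only on $U,U',m$. We take $\delta$ small, and $|n|$ large in terms of $\delta$.

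Each summand in (1) is the sum of the conjugates of a number $\gamma u\theta^e$. Here $e\in\N$, and $u\in\Z[\theta]$ has all conjugates bounded by $|n|^{O(\delta)}$. Call $\gamma u\theta^e$ a \emph{main term} and its images under the other embeddings of $\Q(\theta)$ \emph{minor terms}. Since $\theta$ is Pisot, minor terms are bounded by $|n|^{O(\delta)}$. If some of the main terms sum to zero, then so do the corresponding summands, and we delete them. So we may assume that no non-empty sum of main terms of (1) vanishes. We treat (2) in the same way.

Subtracting (2) from (1) gives a vanishing sum of $O(1)$ non-zero terms. A term $x$ of largest absolute value satisfies $|x|\gg|n|$, so it is a main term. By symmetry, let $x=\gamma u\theta^e$. Then $e\gg\log|n|$. Partition the sum into minimal vanishing subsums, and let $P$ be the projective point formed by the terms of the one containing $x$. This subsum contains a term $y$ that is not a main term of (1).

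If $y$ is a minor term, then $H(x/y)\geq|x/y|^{1/[F:\Q]}$. Otherwise $y=-\gamma'u'\theta'^f$, and
\[
H(x/y)\geq H(\theta^e\theta'^{-f})\,|n|^{-O(\delta)}.
\]
Since $\theta$ and $\theta'$ are multiplicatively independent $S$-units, the vectors $(\log\|\theta\|_v)_{v\in S}$ and $(\log\|\theta'\|_v)_{v\in S}$ are linearly independent over $\R$. So $\log H(\theta^e\theta'^{-f})\gg e$. In both cases we get $H(P)\geq H(x/y)\geq|n|^c$, where $c>0$ does not depend on $\delta$.

Each coordinate of $P$ is an $S$-unit times an algebraic integer whose conjugates are bounded by $|n|^{O(\delta)}$. Hence the product in Fact \ref{fact:evertse} is at most $|n|^{O(\delta)}\leq H(P)^{1/2}$. So $H(P)$ is bounded, and therefore $|n|$ is bounded.
\end{proof}

\section{Coding finite maps}\label{sec:coding}

We first isolate the only consequence of decidability that we need.

\begin{defn}
An expansion of $(\N,+)$ is \textbf{wild} if it has a definable family of partial functions $\N\to\N$ that contains, for every $m$, all maps from some $m$-element set to some $m$-element set. Otherwise it is \textbf{tame}.
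\end{defn}

\begin{lem}\label{lem:wild}
The theory of a wild structure is undecidable.
\end{lem}
\begin{proof}
To members $f_0,f_1,f_2$ of the family, associate the range of $f_0$, equipped with the restriction of the relation formed by all pairs $(f_1(r),f_2(r))$. Every finite non-empty set with a binary relation arises in this way, up to isomorphism. A subset of $\N$ is finite exactly when it is bounded, which is a first-order condition. So for a sentence $\varphi$ in one binary relation, we can compute a sentence of our structure that is true exactly when $\varphi$ has a finite model. By Trakhtenbrot's theorem \cite{Trakhtenbrot} this is undecidable.
\end{proof}

\noindent For the rest of this section and the next, \emph{fix $X\subseteq\N^d$ such that $(\N,+,V_U,X)$ and $(\N,+,V_{U'},X)$ are tame.} By Fact \ref{fact:BH}, the map sending $(x,U_j)$ to the $j$-th greedy digit of $x$ is definable in $(\N,+,V_U)$.

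\begin{lem}\label{lem:pack}
In $(\N,+,V_U)$ there is a definable family containing every finite subset of $\{U_j:j\in\N\}$. There is also a definable family containing the map $(U_e,U_f)\mapsto\sum_{e\leq j<f}c_jU_j$ for every finitely supported integer sequence $(c_j)$ with $|c_j|<D$.
\end{lem}
\begin{proof}
Choose $t$ with $(1-\alpha^{-t})^{-1}<\alpha$. If $A\subseteq\N$ is finite and $t$-separated, then $\sum_{j\in A}U_j$ is a greedy representation. So $A$ can be read off from this one number, and the sum over $A\cap[e,f)$ is definable from it. Every finite set is a union of $t$ sets that are $t$-separated. For the second claim, apply this to the sets $\{j:c_j=c\}$ with $0<|c|<D$.
\end{proof}

\noindent For $E\subseteq\N$, let $\nxt_E(x)$ be the least element of $E$ that is at least $x$, if there is one.

\begin{defn}
Let $\tau\in\N$ and $G_1,\dots,G_K\subseteq E\cap[\tau,\infty)$. These sets are \textbf{$U$-addressed from $\tau$ in $E$} if there are $e_1<\dots<e_{K+1}$ such that each $g\in G_i$ equals $\nxt_E(\tau+v)$ for some $v$ that is $U$-supported on $[e_i,e_{i+1})$.
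\end{defn}

\noindent Given such sets and a finite interval $Z$ of digit positions, we say that $G_i$ is \textbf{$m$-rich on $Z$} if the greedy $U$-representations of the numbers $g-\tau$, $g\in G_i$, show more than $D^m$ different blocks of digits on $Z$. The following lemma is an elementary relative of the theorem of Bonnet et al.\ \cite{TW} that ordered matrices of unbounded grid rank encode all graphs.

\begin{lem}\label{lem:rich}
Let $\cE$ be a family of subsets of $\N$ definable in $(\N,+,V_U,X)$. For all sufficiently large $m$ the following holds. If $G_1,\dots,G_K$ are $U$-addressed from some $\tau$ in some $E\in\cE$, then there are no $m$ indices $i$ and $m$ pairwise disjoint intervals $Z$ such that each of these $G_i$ is $m$-rich on each of these $Z$.
\end{lem}
\begin{proof}
Suppose such configurations exist for arbitrarily large $m$. Take one, and let $\sigma$ be any map from its $m$ indices to its $m$ intervals.

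We go through the indices in an order in which $\sigma(i)$ never moves to a lower interval. For each $i$ we choose two elements of $G_i$ and one digit position. When we reach $i$, fewer than $m$ positions have been chosen. By richness and the pigeonhole principle, there are $g_i,g_i'\in G_i$ such that $g_i-\tau$ and $g_i'-\tau$ have the same digits in all these positions, but differ in some position in $\sigma(i)$. Choose that position.

Let $P$ be the set of all $m$ chosen positions. The elements of $P$ below $\sigma(i)$ were all chosen before we reached $i$. Hence
\begin{equation}\label{eq:first}
\text{the least position in $P$ where $g_i-\tau$ and $g_i'-\tau$ differ lies in $\sigma(i)$.}
\end{equation}

Write $g_i=\nxt_E(\tau+v_i)$ with $v_i$ $U$-supported on $[e_i,e_{i+1})$. These intervals are disjoint, so the coefficients of all the $v_i$ form a single sequence $(c_j)$. By Lemma \ref{lem:pack}, the map $U_{e_i}\mapsto g_i$ is defined by a fixed formula with parameters, and so is $U_{e_i}\mapsto g_i'$. Lemma \ref{lem:pack} also lets us name $P$ and the left endpoints of the $m$ intervals. By \eqref{eq:first}, the map $U_{e_i}\mapsto U_{\min\sigma(i)}$ is therefore defined by a formula that does not depend on $m$, on the configuration, or on $\sigma$. So $(\N,+,V_U,X)$ is wild, a contradiction.
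\end{proof}

\noindent From now on, \emph{definable means definable in $(\N,+,X)$.} We can now use the two systems together.

\begin{prop}\label{prop:main}
For every definable family $\cE$ of subsets of $\N$ there is $K$ for which the following situation is impossible: $E\in\cE$, $N\geq K$, and $G_1,\dots,G_K\subseteq E\cap[\tau,\tau+N^3)$ are $N$-separated sets, each with at least $K$ elements, that are both $U$-addressed and $U'$-addressed from $\tau$ in $E$.
\end{prop}
\begin{proof}
Take $m$ as in Lemma \ref{lem:rich} for both systems, and take $\delta,N_0$ as in Lemma \ref{lem:blocks}. Cut the digit positions into consecutive \emph{zones} of $\lfloor\delta\log N\rfloor$ positions each. There is $T$, depending only on $\delta$ and $\alpha$, such that for large $N$ all non-zero digits of numbers below $N^3$ lie in the first $T$ zones, in both systems. Choose $K$ so large that this holds for all $N\geq K$, and such that $K>\max\{N_0,\,2m2^T,\,D^{2mT}\}$.

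Suppose the situation occurs. Call $i$ \emph{$U$-bad} if $G_i$ is $m$-rich on at least $m$ zones in the system $U$. By Lemma \ref{lem:rich}, fewer than $m$ bad indices have any given set of rich zones. So there are fewer than $m2^T$ indices that are $U$-bad, and likewise for $U'$. Hence some $i$ is bad for neither system.

As $\card G_i>D^{2mT}$, there are distinct $g,g'\in G_i$ such that, in each system, $g-\tau$ and $g'-\tau$ agree on every zone on which $G_i$ is not $m$-rich. Subtracting digit by digit writes $n:=g-g'$ in both of the forms in Lemma \ref{lem:blocks}. Since $|n|\geq N\geq N_0$, this is a contradiction.
\end{proof}

\section{Proof of Theorem B}\label{sec:common}

By Lemma \ref{lem:wild} it suffices to prove the following statement about the structure $(\N,+,X)$ fixed in the previous section.

\begin{thm}\label{thm:families}
For every $n\geq1$ and every definable family $\mathcal{Y}$ of subsets of $\N^n$ there is $p\geq1$ such that the family $\{B_p(Y):Y\in\mathcal{Y}\}$ is thin.
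\end{thm}

\subsection{Separated sets}
For $g\in E\subseteq\N$, the \textbf{gap} of $g$ is its distance to the preceding element of $E$, or $\infty$ if there is none. We first show that a definable set cannot be spread out evenly at a large scale.

\begin{lem}\label{lem:count}
For every definable family $\cE$ of subsets of $\N$ there are $c>0$ and $M_0$ with the following property. If $E\in\cE$, $r$ is an even integer and $M$ is a real number with $M_0\leq M\leq r$, then every interval of length $Mr$ contains at most $M^{1-c}$ elements of $E$ with gap at least $r$.
\end{lem}
\begin{proof}
Take $K$ from Proposition \ref{prop:main} and set $c:=4^{-K}/2$. Let $M$ be large. Suppose that the set $A$ of such elements in an interval $J$ of length $Mr$ has more than $M^{1-c}$ elements. For $1\leq i\leq K+1$ set
\[
\rho_i:=M^{4^{i-K-1}},\quad\text{so that}\quad\rho_1=M^{2c},\quad\rho_{i+1}=\rho_i^4,\quad\rho_{K+1}=M.
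\]
Let $e_i$ be maximal with $U_{e_i}\leq r\rho_i$, and define $e_i'$ likewise for $U'$. Then $U_{e_{i+1}}>r\rho_i^4/D>r\rho_i^3$, and the same holds for $U'$. In particular both sequences of indices increase strictly.

Fix $i\leq K$. Cut $J$ into at most $2M/\rho_i^3$ cells of length at most $r\rho_i^3$. If $y\in A$ lies in a cell whose least natural number is $y_0$, then $y-y_0$ is smaller than $U_{e_{i+1}}$ and $U'_{e'_{i+1}}$. Let $w(y)$ be the low part of $y-y_0$ for the cut at $e_i$ in $U$, and let $w'(y)$ be its low part for the cut at $e_i'$ in $U'$. Both lie in $[0,r\rho_i)$. Call two elements of $A$ \emph{$i$-equivalent} if they lie in the same cell and have the same values of $\lfloor2w/r\rfloor$ and $\lfloor2w'/r\rfloor$. The number of classes is at most
\[
\frac{2M}{\rho_i^3}\,(3\rho_i)^2\leq18M^{1-2c}.
\]

So at most $18K^2M^{1-2c}$ elements of $A$ are, for some $i\leq K$, among the $K$ largest elements of their $i$-class. For large $M$ this is less than $\card A-1$. Hence there is $a\in A$, not the least element, such that for each $i\leq K$ the set $G_i$ of larger elements that are $i$-equivalent to $a$ has at least $K$ elements. As $a\geq r$, we can set $\tau:=a-r/2\in\N$.

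Let $g\in G_i$. Subtracting high parts and low parts separately gives $g-a=v+\varepsilon$, where $v$ is $U$-supported on $[e_i,e_{i+1})$ and $|\varepsilon|<r/2$. Then $g-r<\tau+v<g$. Since the gap of $g$ is at least $r$, we have $g=\nxt_E(\tau+v)$. Thus $G_1,\dots,G_K$ are $U$-addressed from $\tau$, and by the same argument $U'$-addressed from $\tau$. They are $r$-separated and lie in $[\tau,\tau+r^3)$. This contradicts Proposition \ref{prop:main} with $N=r$.
\end{proof}

\noindent It follows that separated sets have large gaps at every scale.

\begin{lem}\label{lem:porous}
For every definable family $\cE$ of subsets of $\N$ there is an integer $M_1\geq 4$ with the following property. If $E\in\cE$ is $M_1$-separated, $g\in E$ and $R>0$, then some element of $E\cap(g-R,g]$ has gap at least $R/M_1$.
\end{lem}
\begin{proof}
Take $c,M_0$ from Lemma \ref{lem:count} and let $M_1\geq2M_0$ be large. Suppose the claim fails. Then the gaps of the elements of $E\cap(g-R,g]$ all lie in $[M_1,R/M_1)$, and their sum is at least $R$.

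Let $r$ be a power of $2$ such that one of these gaps lies in $[r,2r)$. Then $M_1/2<r<R/M_1$, so $M:=\min\{r,R/r\}\geq M_0$. Cover $(g-R,g]$ by at most $2R/(Mr)$ intervals of length $Mr$. By Lemma \ref{lem:count}, the gaps in $[r,2r)$ have sum at most
\[
\frac{2R}{Mr}\cdot M^{1-c}\cdot2r=4RM^{-c}\leq4R\big(r^{-c}+(r/R)^c\big).
\]
Summing two geometric series over $r$ bounds the total by $O(RM_1^{-c})$, with a constant depending only on $c$. For large $M_1$ this is less than $R$, a contradiction.
\end{proof}

\noindent Large gaps give a second way to address elements in both systems.

\begin{prop}\label{prop:sep}
For every definable family $\cE$ of subsets of $\N$ there is an integer $M\geq 2$ such that the $M$-separated members of $\cE$ form a thin family.
\end{prop}
\begin{proof}
Enlarge $\cE$ by the reflections $\{t-x:x\in E,\ x\leq t\}$ of its members. For the enlarged family take $K$ from Proposition \ref{prop:main} and $M:=M_1$ from Lemma \ref{lem:porous}. Set $L:=2DM$.

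Let $E$ be an $M$-separated member of the original family. Let $N\geq\max\{K,2M\}$, as bounded $N$ only affect the constant. Let $J$ be an interval of length $N^2$, and let $A_0$ be a maximal $N$-separated subset of $E\cap J$. Then $E\cap J$ is covered by $2\card A_0$ intervals of length $N$. So it suffices to show that $\card A_0<2(2L)^{2K^2}$.

Suppose not. By the pigeonhole principle there are $A_0\supseteq A_1\supseteq\dots\supseteq A_{2K^2}$, each with at least two elements, such that $\diam A_{j+1}\leq\diam A_j/(2L)$. Pick $\tau\in A_{2K^2}$. Each $A_j$ has an element at distance at least $\diam A_j/2$ from $\tau$, and these distances drop by a factor of at least $L$ at each step. At least $K^2$ of these elements lie on the same side of $\tau$. After a reflection, if necessary, we obtain $\tau+y_1,\dots,\tau+y_{K^2}\in E$ with
\[
N\leq y_1,\qquad Ly_j\leq y_{j+1},\qquad y_{K^2}\leq N^2.
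\]
By Lemma \ref{lem:porous} there are $g_j\in E$ with $y_j/2<g_j-\tau\leq y_j$ and with gap at least $y_j/(2M)$. They form an $N$-separated subset of $[\tau,\tau+N^3)$.

For $1\leq i\leq K$ set $G_i:=\{g_j:(i-1)K<j\leq iK\}$, and let $e_i$ be maximal with
\[
U_{e_i}\leq y_{(i-1)K+1}/(2M).
\]
For $i<K$ we have $U_{e_{i+1}}>y_{iK+1}/L\geq y_{iK}$. Choose $e_{K+1}$ so large that $U_{e_{K+1}}>y_{K^2}$. Let $g\in G_i$. Then $g-\tau<U_{e_{i+1}}$, so its high part $v$ for the cut at $e_i$ is $U$-supported on $[e_i,e_{i+1})$. Its low part is less than $U_{e_i}$, which is at most the gap of $g$. Hence $g=\nxt_E(\tau+v)$. So $G_1,\dots,G_K$ are $U$-addressed from $\tau$, and likewise $U'$-addressed. This contradicts Proposition \ref{prop:main}.
\end{proof}

\subsection{Subsets of $\N$}
We prove Theorem \ref{thm:families} for $n=1$. Identify $Y\in\mathcal{Y}$ with its characteristic word $y_0y_1\cdots$. The sets of occurrences of factors of this word,
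\[
\{x\in\N \ : \ y_{x+i}=y_{a+i}\text{ for all }i<b\}\qquad(Y\in\mathcal{Y},\ a,b\in\N),
\]
form a definable family. Take $M$ for this family from Proposition \ref{prop:sep}, and set $p:=M!$.

Call $x$ \emph{irregular} if $y_x\cdots y_{x+2M-1}$ has no period smaller than $M$. The occurrences of such a factor are $M$-separated. So the irregular positions form a union of at most $4^M$ members of a thin family. It remains to show that if none of $x,\dots,x+p$ is irregular, then $x\notin B_p(Y)$.

Let $q<M$ be a period of $y_x\cdots y_{x+2M-1}$. We claim that $y_t=y_{t-q}$ whenever $x+q\leq t<x+p+2M$. For $t\geq x+2M$, let $q'<M$ be a period of the factor of length $2M$ ending at $t$. By induction on $t$,
\[
y_t=y_{t-q'}=y_{t-q'-q}=y_{t-q}.
\]
Since $q$ divides $p$, we get $y_{x+p}=y_x$. \qed

\subsection{Higher dimensions}
Let $n\geq2$ and assume Theorem \ref{thm:families} for $n-1$. All slabs below have width $N$, and their linear forms come from a finite set depending only on the family considered. The $O(N)$-neighborhood of a slab is covered by $O(1)$ slabs.

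\begin{lem}\label{lem:graph}
Let $\mathcal{F}$ be a definable family of functions $\N^{n-1}\to\N$. If $Q\times J\subseteq\N^{n-1}\times\N$ is a cube of side $N^2$ and $f\in\mathcal{F}$ takes all its values in $J$, then the graph of $f$ over $Q$ is covered by $O(1)$ slabs.
\end{lem}
\begin{proof}
We may assume that $N$ is large. Take $p$ from the induction hypothesis for the family of sets
\[
\{x:f(x+t\be_i)-f(x)\geq s\}\qquad(f\in\mathcal{F},\ i<n,\ t\in\N,\ s\in\Z).
\]
Then take $M$ from Proposition \ref{prop:sep} for the family of sets $\{f(x+jp\be_i):0\leq j\leq b\}$. Let $\Delta_i(x)$ be the number $f(x+p\be_i)-f(x)$ truncated to $[-M,M]$. It is determined by the membership of $x$ in $2M$ sets of the first family. So there are $O(1)$ slabs such that
\begin{equation}\label{eq:const}
\Delta_i(x+p\be_j)=\Delta_i(x)\quad\text{for all $i,j<n$ and all $x\in Q$ outside these slabs.}
\end{equation}

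Removing the slabs from the real cube spanned by $Q$ leaves $O(1)$ convex cells. Call $x\in Q$ \emph{deep} if the ball of radius $N$ about $x$, in the maximum norm, lies in one cell. The other points of $Q$ are within distance $N$ of a slab or of a face of the cube. So the graph of $f$ over them is covered by $O(1)$ slabs.

Let $x$ be deep. If $|\Delta_i(x)|=M$, then by \eqref{eq:const} the values $f(x+jp\be_i)$, $0\leq j\leq N/p$, form an $M$-separated subset of $J$ with more than $N/p$ elements. This contradicts the choice of $M$ and \eqref{eq:polylog}. So $|\Delta_i(x)|<M$ for all $i$.

Now let $x,y$ be deep points of the same cell that are congruent modulo $p$. Join them by a path with steps $\pm p\be_j$ that stays within distance $p$ of the segment from $x$ to $y$. By convexity the path stays in the cell. By \eqref{eq:const} each $\Delta_i$ is constant along it, and hence equals the untruncated increment. Therefore
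\[
p\,(f(y)-f(x))=\sum_{i<n}\Delta_i(x)\,(y_i-x_i).
\]
So the graph of $f$ over the deep points lies in $O(1)$ hyperplanes, whose linear forms have bounded integer coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:families}]
Take $p$ from the case $n=1$, applied to the family of all fibers of members of $\mathcal{Y}$ in all coordinate directions. Let $C$ be the corresponding covering constant. Let $Y\in\mathcal{Y}$ and let $Q\times J$ be a cube of side $N^2$.

For $x\in\N^{n-1}$ let $Y_x$ be the fiber of $Y$ over $x$. Let $f_1(x)$ be the least element of $B_p(Y_x)\cap J$, and let $f_{j+1}(x)$ be its least element larger than $f_j(x)+N$. When no such element exists, take the value $\min J$. Then
\[
B_p(Y_x)\cap J\subseteq\bigcup_{j\leq C}[f_j(x),f_j(x)+N].
\]
The functions $f_1,\dots,f_C$ belong to one definable family as $Y$, $J$ and $N$ vary. By Lemma \ref{lem:graph}, the points $z$ of the cube for which exactly one of $z$ and $z+p\be_n$ is in $Y$ are covered by $O(1)$ slabs. The same argument applies to the other coordinate directions.
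\end{proof}

\noindent This proves Theorems A and B.

\section{Optimality}\label{sec:optimal}

We now prove Theorem C. The set $X$ will consist of the sums $\sum_id_ia_i$ with $0\leq d_i<b$, where the numbers $a_i$ occupy disjoint ranges of digits in both bases. We have to choose the $a_i$ so that their digits carry no undecidable information. For this we adapt the observation that a computable word containing every finite word has a decidable monadic theory; see \cite{Berthe}.

Write words with the least significant digit first, and let $[w]_k$ be the value of $w$ in base $k$. Let $q$ be the largest divisor of $\ell$ coprime to $k$. Let $W_n$ be the regular set of words $w$ over $\{0,\dots,k-1\}$ such that
\begin{itemize}
\item $w$ begins and ends with $0^{n!}$,
\item every word of length $n$ is a factor of $w$, and
\item $q^n$ divides $[w]_k$.
\end{itemize}
Define $q'$ and $W_n'$ by exchanging $k$ and $\ell$. Note that $W_{n+1}\subseteq W_n$.

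\begin{lem}\label{lem:stable}
Given a morphism $h$ from $\{0,\dots,k-1\}^*$ onto a finite monoid $T$, one can compute $n_h\geq\card T$ such that $h(W_n)=h(W_{n_h})$ for all $n\geq n_h$.
\end{lem}
\begin{proof}
Choose distinct words $u,u'$ with the same length and the same image, and a word $u''$ whose image lies in the minimal ideal of $T$. With $\omega:=(\card T)!$, set $x:=(uu'')^\omega$ and $y:=u'u''(uu'')^{\omega-1}$. These are distinct words of equal length. Their common image $f$ is an idempotent in the minimal ideal, so $fTf$ is a group with identity $f$. Set $\Delta:=[y]_k-[x]_k\neq0$ and $n_h:=\max\{\card T,|x|,|\Delta|\}$.

Let $w\in W_{n_h}$ and $n\geq n_h$. Write $w=w_1xw_2$, and let $z$ contain all words of length $n$. Some power $v$ of $xzx$ satisfies $h(v)=f$, $[v]_k\equiv0$ and $k^{|v|}\equiv1\pmod{q^n}$. The word $w_1xv^{q^n}w_2$ then has the same image as $w$, and the same value modulo $q^n$.

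Replace the initial $x$ by $y$ in $j$ of the copies of $v$. This preserves the image and changes the value by $j\Delta k^{|w_1x|}$ modulo $q^n$. Since $\gcd(\Delta,q^n)$ divides $q^{n_h}$, which divides $[w]_k$, some $j<q^n$ makes the value divisible by $q^n$. Finally add $0^{n!}$ at both ends. This preserves the image, because $h(0^{n!})=h(0^{n_h!})$ is idempotent. The resulting word lies in $W_n$.
\end{proof}

\noindent We construct numbers $a_1,a_2,\dots$ and words $w_i,w_i'$ such that
\[
a_i=k^{s_i}[w_i]_k=\ell^{t_i}[w_i']_\ell,\qquad s_i:=|w_1\cdots w_{i-1}|,\qquad t_i:=|w_1'\cdots w_{i-1}'|.
\]
Set $S_i:=\max\{s_i,t_i\}$. We say that step $i$ has \textbf{level $n$} if $w_i\in W_n$ and $w_i'\in W_n'$.

\begin{lem}\label{lem:steps}
Suppose that steps $1,\dots,i-1$ have been made.
\begin{enumerate}
\item If $h$ is as in Lemma \ref{lem:stable}, $n\geq n_h$ and $\mu\in h(W_{n_h})$, then step $i$ can be made with level $n$ and with $h(w_i)=\mu$. The same holds with the bases exchanged.
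\item For every $n$, step $i$ can be made with level $n$ and with $S_{i+1}\leq\log_2(k\ell)S_i+C_n$, where $C_n$ is computable from $n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma \ref{lem:stable} there is $u\in W_{t_i+n!+n}$ with $h(u)=\mu$. Set $w_i:=0^{j\cdot n!}u$. This word lies in $W_n$ and has image $\mu$. For all large $j$, the number $a_i=k^{s_i+j\cdot n!}[u]_k$ is divisible by $\ell^{t_i+n!}q'^n$. Since $\log_\ell k$ is irrational, there are infinitely many $j$ for which the leading base-$\ell$ digits of $a_i$ contain all words of length $n$. Take a large such $j$, and let $w_i'$ be the representation of $a_i/\ell^{t_i}$ followed by $0^{n!}$.

(2) Set $R:=(k\ell)^{S_i+n!+n}$. Fix words $z$ in base $k$ and $z'$ in base $\ell$ that contain all words of length $n$ and have a non-zero leading digit. Choose $f$ and $e$ minimal with $\ell^f\geq R$ and $k^e\geq2\ell^{f+|z'|}$. The interval $\big[[z]_kk^e,([z]_k+1)k^e\big)$ contains $\ell^f$ consecutive integers whose base-$\ell$ digits from position $f$ on begin with $z'$. One of them is a multiple of $R$, and we take it as $a_i$. Let $w_i$ and $w_i'$ be the representations of $a_i/k^{s_i}$ and $a_i/\ell^{t_i}$, each followed by $0^{n!}$. The step has level $n$. The ratio $a_i/R$ is bounded in terms of $n$, which gives the estimate.
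\end{proof}

\begin{proof}[Proof of Theorem C]
Fix an integer $b>(\log_2(k\ell)+1)^{C+1}$. For both bases, list effectively all pairs consisting of a morphism $h$ onto a finite monoid and a finite sequence over the set $\Gamma_h:=h(W_{n_h})$, respectively $\Gamma_h:=h(W'_{n_h})$.

In round $r$ take the $r$-th pair, and make steps of level $\max\{r,b,n_h\}$ as follows. First use Lemma \ref{lem:steps}(1) to make the images of consecutive words spell the given sequence. Then use Lemma \ref{lem:steps}(2) repeatedly, until $b^i\geq S_{i+1}^{C+1}$. This happens by the choice of $b$. Each step can be found by search, so the construction is computable. Let $X$ be the set of finite sums $\sum_id_ia_i$ with $0\leq d_i<b$.

Every $w_i$ ends with at least $b$ zeros. So the base-$k$ digits of $\sum_id_ia_i$ in the positions $[s_i,s_{i+1})$ represent $d_i[w_i]_k$, and the highest of them is $0$. In particular $X$ has $b^i$ elements below $N:=k^{s_{i+1}}$. Given $p$, fix $s=s_{i_0}$ with $k^{s-1}>p$. All elements of $X$ have digit $0$ in position $s-1$. So a progression with difference $p$ in $X$ stays between two consecutive multiples of $k^s$, and its last term is a $p$-breakpoint if it is maximal. At the end of each sufficiently late round we therefore have
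\[
\card(B_p(X)\cap[0,N])\geq b^i/k^s\geq(\log N)^C.
\]

It remains to prove decidability, and by symmetry we treat only base $k$. Consider the infinite word $\mathbf{w}:=w_1\#w_2\#\cdots$. Code a number by writing its digits on the positions of $\mathbf{w}$ that do not carry $\#$. By the description of $X$ above, this interprets $(\N,+,V_k,X)$ in the monadic second-order theory of $\mathbf{w}$. By the theorems of B\"uchi and McNaughton \cite{McNaughton}, it suffices to decide whether a given deterministic Muller automaton accepts $\mathbf{w}$.

Let $h(w)$ record, for every state, the state reached on reading $w$ and the set of states visited. From round $n_h$ on, every $h(w_i)$ lies in the computable set $\Gamma_h$. Moreover, every finite sequence over $\Gamma_h$ occurs infinitely often in $(h(w_i))_i$. Consider the finite transition system over the alphabet $\Gamma_h$ in which $h(w)$ acts as the word $w\#$. Some sequence of letters leads every state into a terminal strongly connected component. So the run enters such a component, and we find it by simulation. Some sequence of letters traverses all transitions of this component from each of its states. So the run uses each of them infinitely often. Hence we can compute the set of states that the automaton visits infinitely often.
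\end{proof}

\section{Conclusion and open questions}

\subsection{Sets of powers} Lemma \ref{lem:pack} uses $V_U$ in an essential way. The structure $(\N,+,k^\N)$ cannot quantify over sets of digit positions, and the proof in \cite{HS} works for this reason with quite different tools.

\begin{ques}
For which $X$ are both $\FO(\N,+,k^\N,X)$ and $\FO(\N,+,\ell^\N,X)$ decidable?
\end{ques}

\subsection{Other numeration systems} Apart from the definability of digits and the bounds on $U_{j+1}/U_j$, the proof of Theorem B uses the two systems only through Lemma \ref{lem:blocks}. It would be interesting to know for which pairs of Ostrowski systems that lemma holds.

\subsection{Effectivity} The constants in Theorem B come from Lemma \ref{lem:rich} and Fact \ref{fact:evertse}, and our proof does not compute them. We do not know whether they can be computed from decision procedures for the two theories.

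\end{document}
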